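\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Classification of ancient entire graphs with locally bounded curvature\\ under the curve shortening flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study ancient solutions of the curve shortening flow that are graphs over the whole line. Apart from static lines, these solutions have infinite entropy, so the classification of finite-entropy flows does not apply to them. With no condition at spatial infinity, we prove that such a solution is a line if it grows sublinearly in time on compact intervals. If it grows at most linearly, or equivalently if its curvature is bounded over compact intervals, then it is a line or it emerges from a bi-infinite chain of alternating Grim Reapers. Every chain occurs. Under a mild condition on the widths, the chain determines the solution when its time shifts satisfy a quadratic upper bound with constant less than $\frac12$. This constant is sharp: above it, one chain can carry uncountably many solutions.
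\end{abstract}

\section{Introduction}

The subject of this paper is the curve shortening flow of entire graphs,
\begin{equation}\label{eq-CSF}
u_t=\frac{u_{xx}}{1+u_x^2}\quad\text{in }\R\times(-\infty,0].
\end{equation}
A smooth solution of \eqref{eq-CSF} will be called an \emph{ancient graph}. Its tangent angle is $\theta:=\arctan u_x$, and its curvature is $\kappa=(\sin\theta)_x=u_t\cos\theta$. Since $u_t=\theta_x$, there is a function $U$, unique up to an additive constant, with $U_x=u$ and $U_t=\theta$. It solves
\begin{equation}\label{eq-Pot}
U_t=\arctan U_{xx},
\end{equation}
which is the Lagrangian mean curvature flow equation in dimension one. We refer to solutions of \eqref{eq-Pot} as \emph{potentials}.

The Bernstein problem for \eqref{eq-CSF} asks which ancient graphs exist besides the static lines. Rigidity is known under global hypotheses. An ancient graph with bounded slope is a line (see Nguyen and Yuan \cite{NY}), and Bhattacharya, Warren and Weser \cite{BWW} proved rigidity for convex potentials under a growth condition. Some hypothesis is needed, because of the ancient sine wave
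\begin{equation}\label{eq-Sine}
\sinh u=e^{-t}\sin x
\end{equation}
of Nakayama, Iizuka and Wadati \cite{NIW}.

For general plane curves, convex ancient solutions were classified by Daskalopoulos, Hamilton and Sesum \cite{DHS} and by Bourni, Langford and Tinaglia \cite{BLT}. Angenent and You \cite{You,AY} constructed non-convex ancient solutions, now called trombones, by gluing finitely many Grim Reapers along common asymptotes. Recently, Choi, Seo, Su and Zhao \cite{CSSZ} proved that an embedded ancient flow of \emph{finite entropy} is a line, a circle, a paper clip, a Grim Reaper or a graphical trombone. In their list, every non-compact solution other than a line is a graph over a bounded interval. Hence every non-flat solution of \eqref{eq-CSF} has infinite entropy. In infinite entropy there are many examples \cite{Hal,Ma,ZOKA}, but we know of no classification, even for graphs of bounded curvature.

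We give such a classification here. The first result is a Liouville theorem that involves only compact intervals.

\begin{theorem}\label{thm-Liouville}
Let $u$ be an ancient graph that is not a static line. Then there is a compact interval $J$ such that
\[
\lim_{t\to-\infty}\max_Ju_x(\cdot,t)=+\infty,\qquad
\lim_{t\to-\infty}\min_Ju_x(\cdot,t)=-\infty,\qquad
\liminf_{t\to-\infty}\frac{\max_J|u(\cdot,t)|}{|t|}>0 .
\]
\end{theorem}

In particular, $u$ is a line if $u=o(|t|)$ on every compact interval. This is a nonlinear effect, as the solution $e^{x+t}$ of the heat equation shows. By \eqref{eq-Sine}, the rate $|t|$ is optimal. We next describe all solutions that grow at this rate.

A \emph{chain} is a sequence $(a_i,\tau_i)_{i\in\Z}$ in $\R^2$ such that $a_i$ is strictly increasing and $a_i\to\pm\infty$ as $i\to\pm\infty$. Put $w_i:=a_{i+1}-a_i$ and $\lambda_i:=\pi/w_i$. For $a_i<x<a_{i+1}$, set
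\[
g(x,t):=(-1)^i\Big(\frac1{\lambda_i}\log\big(2\sin\lambda_i(x-a_i)\big)-\lambda_i(t+\tau_i)\Big),\qquad
\vartheta(x):=(-1)^i\Big(\frac\pi2-\lambda_i(x-a_i)\Big).
\]
Thus $g$ consists of Grim Reapers of widths $w_i$ that move alternately down and up. Its tangent angle $\vartheta$ extends to a continuous zigzag function with $\vartheta(a_i)=(-1)^i\frac\pi2$. We identify chains that differ by an even shift of the index. The function
\begin{equation}\label{eq-G}
G(x,t):=\frac\pi2t+\int_{a_0}^xg(\xi,t)\,d\xi
\end{equation}
is continuous and solves \eqref{eq-Pot} away from the lines $x=a_i$. Since $\int_0^\pi\log(2\sin\xi)\,d\xi=0$, it satisfies
\begin{equation}\label{eq-Gprop}
G_t=\vartheta,\qquad G(a_{i+1},t)-G(a_i,t)=-(-1)^i\pi(t+\tau_i).
\end{equation}

\begin{definition}
An ancient graph $u$ is an \emph{infinite trombone} with chain $(a_i,\tau_i)$ if it has a potential $U$ such that $U-G\to0$ locally uniformly in $x$ as $t\to-\infty$. We call $U$ its \emph{normalized potential}.
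\end{definition}

The chain is determined by $u$, because $\vartheta=\lim U/t$ and $G(\cdot,0)=\lim(U-t\vartheta)$.

\begin{theorem}\label{thm-Class}
For an ancient graph $u$, the following conditions are equivalent. Here $I$ ranges over all compact intervals.
\begin{enumerate}[(a)]
\item $\liminf_{t\to-\infty}\max_I|\kappa(\cdot,t)|<\infty$ for every $I$.
\item $\liminf_{t\to-\infty}|t|^{-1}\max_I|u(\cdot,t)|<\infty$ for every $I$.
\item $u_t$ is bounded in $I\times(-\infty,0]$ for every $I$.
\item $u$ is a static line or an infinite trombone.
\end{enumerate}
For an infinite trombone, $u-g\to0$ in $C^\infty_{\rm loc}(\R\setminus\{a_i\}_{i\in\Z})$ as $t\to-\infty$, and $\sup|\kappa|=\sup_i\lambda_i$.
\end{theorem}

\begin{remark}\label{rem-Wild}
These conditions are not automatic. There is an ancient graph, periodic in $x$, whose curvature is unbounded in $I\times(-\infty,0]$ for every non-degenerate interval $I$. We construct it at the end of the paper.
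\end{remark}

It remains to decide which chains occur, and whether the chain determines the solution. For infinite chains the second question has a threshold.

\begin{theorem}\label{thm-Exist}
\begin{enumerate}[(i)]
\item Every chain is the chain of an infinite trombone.
\item This trombone is unique if
\begin{equation}\label{eq-Growth}
\lim_{|i|\to\infty}\frac{w_i^2\log|a_i|}{a_i^2}=0\qquad\text{and}\qquad\limsup_{|i|\to\infty}\frac{\tau_i}{a_i^2}<\frac12 .
\end{equation}
\item For every $c>\frac12$, there are uncountably many infinite trombones with the chain $a_i=i$, $\tau_i=ci^2$.
\end{enumerate}
\end{theorem}

When \eqref{eq-Growth} fails, we do not describe the full set of trombones with a given chain, and we leave the case $c=\frac12$ open. Periodic chains always satisfy \eqref{eq-Growth}, which gives a complete list on the flat cylinder.

\begin{corollary}\label{cor-Periodic}
Let $P>0$. The non-constant ancient graphs with bounded curvature and period $P$ in $x$ correspond bijectively to the chains for which $g$ has period $P$. The sine wave \eqref{eq-Sine} is the only infinite trombone with $a_i=i\pi$ and $\tau_i=0$.
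\end{corollary}

Several of our tools have antecedents. Barles, Biton and Ley \cite{BBL} and Chen and Pang \cite{CP} proved that \eqref{eq-Pot} has a comparison principle without growth conditions; we extend it to regions bounded by a parabola. Our height estimate uses the two-point method of Kruzhkov \cite{Kru}, and it is a simple relative of the area-to-height estimates of Sobnack and Topping \cite{ST,Sob}. Nodal domain arguments of the kind used in Section \ref{sec-Class} are classical \cite{Mat,Ang}. We obtain trombones as limits of very old solutions, as Angenent and You \cite{AY} do; see Ma \cite{Ma} for an immersed solution made of infinitely many Grim Reapers. The main new step is to compare $\theta$ with affine functions of $x$. This replaces the blow-down analysis of \cite{CSSZ}, which requires finite entropy.

Section \ref{sec-Pot} contains the comparison principle and the compactness theory for potentials. In Section \ref{sec-Exist} we construct a barrier at each asymptote and prove Theorem \ref{thm-Exist}. In Section \ref{sec-Class} we determine the backward limit of the angle and prove Theorems \ref{thm-Liouville} and \ref{thm-Class}.

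\section{The potential equation without conditions at infinity}\label{sec-Pot}

Potentials are assumed to be continuous up to the initial boundary of their domain and smooth away from it. Every potential satisfies $|U_t|<\frac\pi2$. The difference $W$ of two potentials solves $W_t=\alpha W_{xx}$ with $0<\alpha\le1$. Hence it obeys the maximum principle on bounded domains, and
\begin{equation}\label{eq-W}
W_t\le\min\{\pi,(W_{xx})^+\}.
\end{equation}

\begin{lemma}\label{lem-Comparison}
Let $0\le c<\frac12$ and $s<0$, and let $\sigma:\R\to(-\infty,0]$ be continuous with $\sigma(x)\ge s-cx^2$. Let $W$ be continuous in $D:=\{\sigma(x)\le t\le0\}$. Suppose that where $t>\sigma(x)$, $W$ is smooth and satisfies \eqref{eq-W}. If $W\le\eta$ on $\{t=\sigma(x)\}$, then $W\le\eta$ in $D$.
\end{lemma}

\begin{proof}
Fix $c<c'<\frac12$ and let $\rho:=1+t-s+c'x^2$. In $D$ we have $\rho\ge1+(c'-c)x^2$ and $W\le\eta+\pi\rho$. For $\gamma>1$ close to $1$, the function $h:=\rho^\gamma$ satisfies
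\[
0<h_{xx}\le\gamma\rho^{\gamma-1}\Big(2c'+\frac{4c'^2(\gamma-1)}{c'-c}\Big)<\gamma\rho^{\gamma-1}=h_t .
\]
For $\epsilon>0$, $W-\epsilon h$ tends to $-\infty$ as $|x|\to\infty$ in $D$, so it attains its maximum. At a maximum point with $t>\sigma(x)$ we would have $\epsilon h_t\le W_t\le(W_{xx})^+\le\epsilon h_{xx}$, which is impossible. Thus $W\le\eta+\epsilon h$, and we let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{lem-Height}
Let $U$ be a potential in $[x_0-r,x_0+r]\times[s,t_0]$, and suppose that the oscillation of $U(\cdot,s)$ is at most $t_0-s$. Then
\[
|U_x(x_0,t_0)|\le2r+\frac{9(t_0-s)}r .
\]
\end{lemma}

\begin{proof}
Assume $x_0=0$. Put $K:=(1+\pi)(t_0-s)/r^2$ and $\chi(z):=(K+1)z(2r-z)$. For $-r\le y\le x\le r$ and $s\le t\le t_0$, consider
\[
\Phi:=U(x,t)-U(y,t)-(t_0-t)-\chi(x-y)-K(x^2+y^2).
\]
Clearly $\Phi\le0$ when $t=s$ or $x=y$. The same holds when $x=r$ or $y=-r$, because $U(x,t)-U(y,t)\le(1+\pi)(t_0-s)=Kr^2$. At a positive maximum of $\Phi$ we would therefore have $U_{xx}(x,t)\le-2$ and $U_{xx}(y,t)\ge2$, and so
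\[
0\le\Phi_t\le1-2\arctan2<0 .
\]
Hence $\Phi\le0$. Taking $t=t_0$, $y=0$ and $x\downarrow0$ gives $U_x(0,t_0)\le2r(K+1)\le 2r+9(t_0-s)/r$. The lower bound follows by considering $-U$.
\end{proof}

We use two standard facts about the equation in \eqref{eq-CSF}. First, a local bound on $|u|$ gives interior bounds on $u_x$ (\cite[Corollary 5.3]{ES}, \cite{CM}), and then on all derivatives of $u$ \cite{EH}. Second, every smooth function on $\R$, of arbitrary growth, is the initial value of a solution that exists for all later times \cite{EH}. Consequently, every $F\in C^\infty(\R)$ is the initial value of a potential on $\R\times[s,0]$.

\begin{lemma}\label{lem-Compact}
Let $I$ be an open interval, $F\in C^0(I)$ and $\eta\ge0$. Let $U^k$ be potentials in $I\times[s,0]$ with $\limsup_k\sup_I|U^k(\cdot,s)-F|\le\eta$. Then a subsequence converges in $C^\infty_{\rm loc}(I\times(s+2\eta,0])$.
\end{lemma}

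\begin{proof}
Fix a compact subset of $I\times(s+2\eta,0]$. Since $F$ is continuous, there is $r>0$ such that, for large $k$, Lemma \ref{lem-Height} applies to $U^k$ at every point of this set. Hence $U^k_x$ is locally bounded. So is $U^k$, because $|U^k_t|<\frac\pi2$. The interior estimates recalled above complete the proof.
\end{proof}

\section{Existence and uniqueness of infinite trombones}\label{sec-Exist}

In this section we fix a chain and its function $G$. Set
\[
\mu_j:=\min\{\lambda_{j-1},\lambda_j\},\qquad T_j:=\max\{\tau_{j-1},\tau_j\},\qquad
\varepsilon_j(t):=\begin{cases}4\mu_j^{-2}e^{\mu_j^2(t+T_j)},&t\le-T_j,\\ 4\mu_j^{-2}+4(t+T_j),&t\ge-T_j.\end{cases}
\]

\subsection{A barrier at each asymptote}

The next estimate is local: it uses nothing about $U$ outside three consecutive intervals of the chain.

\begin{lemma}\label{lem-Local}
Let $U$ be a potential in $\R\times[s,0]$ with $|U(\cdot,s)-G(\cdot,s)|\le\eta$ on $[a_{i-1},a_{i+2}]$. Then
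\[
|U-G|\le\eta+\max\{\varepsilon_i(t),\varepsilon_{i+1}(t)\}\quad\text{in }[a_i,a_{i+1}]\times[s,0].
\]
\end{lemma}

\begin{proof}
The functions $\varepsilon_j$ are increasing. By the maximum principle in $[a_i,a_{i+1}]$, it is therefore enough to prove
\begin{equation}\label{eq-Node}
|U(a_j,t)-G(a_j,t)|\le\eta+\varepsilon_j(t)\quad\text{for }j\in\{i,i+1\}.
\end{equation}
For $t\ge-T_j$ we have $|U_t-G_t|<\pi<\varepsilon_j'$. So it suffices to treat $s\le t\le\min\{0,-T_j\}$. After a translation and possibly a change of sign, $j$ is even and $a_j=0$. Write $\mu=\mu_j$.

We have $G_t=\frac\pi2$ at $x=0$ and $G_t=-\frac\pi2$ at $x=a_{j\pm1}$. Since $|U_t|<\frac\pi2$,
\begin{equation}\label{eq-OneSide}
U(0,t)\le G(0,t)+\eta,\qquad U(a_{j\pm1},t)\ge G(a_{j\pm1},t)-\eta .
\end{equation}
For the lower bound at $x=0$, let $f(y,t):=\varepsilon_j(t)\cosh\mu y$, which solves $f_t=f_{yy}$. Define
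\[
\underline U(x,t):=G(0,t)+\max_{y\in\R}\big(xy-f(y,t)\big).
\]
This function is smooth, and $\underline U(0,t)=G(0,t)-\varepsilon_j(t)$. It is a subsolution of \eqref{eq-Pot}: at the maximizing $y$ we have $\underline U_{xx}=1/f_{yy}$ and
\[
\underline U_t=\frac\pi2-f_{yy}\le\frac\pi2-\arctan f_{yy}=\arctan\underline U_{xx}.
\]

We claim that $\underline U\le G$ on $[a_{j-1},a_{j+1}]$ for $t\le-T_j$. From $f\ge\frac12\varepsilon_je^{\pm\mu y}$ we obtain, for $x\neq0$,
\begin{equation}\label{eq-Upper}
\underline U(x,t)-G(0,t)\le\frac{|x|}\mu\Big(\log\frac{2|x|}{\mu\varepsilon_j(t)}-1\Big)
\le\frac{|x|}\mu\log\frac{\mu|x|}4-\mu(t+T_j)|x| .
\end{equation}
On the other hand, $\sin\xi\ge\xi(1-\xi/\pi)$ on $[0,\pi]$, so
\[
\int_0^X\log(2\sin\xi)\,d\xi\ge X\big(\log(2X)-2\big)\ge X\log\frac X4\quad\text{for }0<X\le\pi .
\]
Let $(\lambda,\tau)$ be $(\lambda_j,\tau_j)$ if $x>0$ and $(\lambda_{j-1},\tau_{j-1})$ if $x<0$. Then
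\[
G(x,t)-G(0,t)=\frac1{\lambda^2}\int_0^{\lambda|x|}\log(2\sin\xi)\,d\xi-\lambda(t+\tau)|x|
\ge\frac{|x|}\lambda\log\frac{\lambda|x|}4-\lambda(t+\tau)|x| .
\]
Since $\mu\le\lambda$, $\lambda|x|<4$ and $t+\tau\le t+T_j\le0$, this is at least the right side of \eqref{eq-Upper}. The claim follows.

By the claim, \eqref{eq-OneSide} and the maximum principle, $U\ge\underline U-\eta$ on $[a_{j-1},a_{j+1}]$. At $x=0$ this is the remaining half of \eqref{eq-Node}.
\end{proof}

\begin{proposition}\label{prop-Limit}
\begin{enumerate}[(1)]
\item Let $s_k\to-\infty$, and let $U^k$ be potentials in $\R\times[s_k,0]$ such that $U^k(\cdot,s_k)-G(\cdot,s_k)\to0$ locally uniformly. Then a subsequence converges in $C^\infty_{\rm loc}$ to the normalized potential of an infinite trombone with the given chain.
\item The normalized potential of every infinite trombone with this chain satisfies
\begin{equation}\label{eq-Rate}
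|U-G|\le\max\{\varepsilon_i(t),\varepsilon_{i+1}(t)\}\quad\text{in }[a_i,a_{i+1}]\times(-\infty,0].
\end{equation}
Moreover, $u-g\to0$ in $C^\infty_{\rm loc}((a_i,a_{i+1}))$ as $t\to-\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $I$ be a bounded open interval. By Lemma \ref{lem-Local}, $\limsup_k\sup_I|U^k-G|(\cdot,s)\le1$ for every sufficiently negative $s$. Lemma \ref{lem-Compact} and a diagonal argument give a smooth limit $U$ on $\R\times(-\infty,0]$. By Lemma \ref{lem-Local} again, it satisfies \eqref{eq-Rate}. This proves (1).

In (2), estimate \eqref{eq-Rate} follows by letting $s\to-\infty$ in Lemma \ref{lem-Local}. If $t_k\to-\infty$, then the functions $U(x,t+t_k)-t_k\vartheta(x)$ are potentials in $(a_i,a_{i+1})\times[-1,0]$, because $\vartheta$ is affine there. They converge uniformly to $G$, and by Lemma \ref{lem-Compact} they converge smoothly in the interior.
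\end{proof}

\subsection{Proof of Theorem \ref{thm-Exist}}

\textbf{Existence.} Choose $F_k\in C^\infty(\R)$ with $|F_k-G(\cdot,-k)|\le1/k$. Let $U^k$ be a potential with $U^k(\cdot,-k)=F_k$, and apply Proposition \ref{prop-Limit}.

\medskip\noindent
\textbf{Uniqueness.} Let $U$ and $V$ be the normalized potentials of two trombones with the same chain, and assume \eqref{eq-Growth}. Choose $c\in(0,\frac12)$ with $c>\limsup\tau_i/a_i^2$. The first condition in \eqref{eq-Growth} gives $a_{j+1}/a_j\to1$ and $\mu_j^2a_j^2/\log|a_j|\to\infty$ as $|j|\to\infty$. Hence there is $\delta>0$ such that, for large $|j|$, $x\in[a_{j-1},a_{j+1}]$ and $s\le0$, we have $T_j-cx^2\le-\delta a_j^2$ and
\[
\varepsilon_j(s-cx^2)\le4a_j^2\,e^{-\delta\mu_j^2a_j^2}.
\]
The right side tends to $0$ as $|j|\to\infty$. For each fixed $j$, the left side tends to $0$ as $s\to-\infty$. By \eqref{eq-Rate},
\[
\eta(s):=\sup_{x\in\R}|U-V|(x,s-cx^2)\to0\quad\text{as }s\to-\infty .
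\]
Lemma \ref{lem-Comparison} gives $|U-V|\le\eta(s)$ in $\{s-cx^2\le t\le0\}$. Letting $s\to-\infty$, we find $U=V$.

\medskip\noindent
\textbf{Non-uniqueness.} Let $a_i=i$ and $\tau_i=ci^2$ with $c>\frac12$. Below, $C$ and $K$ depend only on $c$. By \eqref{eq-G} and \eqref{eq-Gprop}, $G(j,t)=(-1)^j\frac\pi2\big(t+cj(j-1)\big)$. Hence
\begin{equation}\label{eq-Parabola}
|G(x,-cx^2)|\le C(1+|x|)\quad\text{for }x\in\R .
\end{equation}
Since $c>\frac12$, we can fix $\nu_0>0$ with $\delta:=c\arctan\nu_0-\frac{\nu_0}2>0$. The potential
\[
Q(x,t):=\frac{\nu_0}2x^2+t\arctan\nu_0
\]
equals $-\delta x^2$ on the parabola $t=-cx^2$.

For an integer $R\ge1$, put $s:=-cR^2$. Choose $F_R\in C^\infty(\R)$ with $|F_R-G(\cdot,s)|\le1/R$. Choose a smooth cutoff $0\le\zeta\le1$ that equals $1$ for $|x|\le R+1$ and vanishes for $|x|\ge R+2$. For $|\nu|\le\nu_0$, let $U^{R,\nu}$ be a potential with
\[
U^{R,\nu}(x,s)=\zeta F_R+(1-\zeta)\frac\nu2x^2 .
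\]
We claim that $U^{R,\nu_0}\ge Q-K$ on the curve $t=\sigma(x):=-c\min\{x^2,R^2\}$. For $|x|\le R+2$, on this curve,
\[
U^{R,\nu_0}\ge-C(1+|x|),\qquad Q\le-\delta x^2+C|x| .
\]
The first inequality follows from Lemma \ref{lem-Local} and \eqref{eq-Parabola} when $|x|\le R$, and from the initial condition, \eqref{eq-Parabola} and $|G_t|\le\frac\pi2$ when $R\le|x|\le R+2$. For $|x|\ge R+2$ we have $U^{R,\nu_0}(x,s)=\frac{\nu_0}2x^2\ge Q(x,s)$. This proves the claim.

Now apply Lemma \ref{lem-Comparison} with $0$ in place of its constant $c$, and argue in the same way for $-\nu_0$. We obtain
\[
U^{R,\nu_0}(x,0)\ge\frac{\nu_0}2x^2-K,\qquad U^{R,-\nu_0}(x,0)\le-\frac{\nu_0}2x^2+K .
\]
Fix $x_0$ with $\frac{\nu_0}2x_0^2\ge K+1$. The function $U^{R,\nu}-U^{R,\nu'}-|\nu-\nu'|(\frac12x^2+t-s)$ satisfies \eqref{eq-W} and is non-positive at $t=s$. By Lemma \ref{lem-Comparison} it stays non-positive, so $U^{R,\nu}(x_0,0)$ is continuous in $\nu$.

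Given $\beta\in[-1,1]$, we can thus choose $\nu_R$ with $U^{R,\nu_R}(x_0,0)=\beta$. Letting $R\to\infty$ in Proposition \ref{prop-Limit} gives a trombone with the given chain whose normalized potential satisfies $U(x_0,0)=\beta$. A trombone has only one normalized potential, so different values of $\beta$ give different trombones. \qed

\section{Proof of Theorems \ref{thm-Liouville} and \ref{thm-Class}}\label{sec-Class}

Let $u$ be an ancient graph with potential $U$. The operator
\[
\cL:=\partial_t-\cos^2\theta\,\partial_x^2
\]
annihilates $u$, $\theta$ and all affine functions of $x$. We freely use the symmetries $u\mapsto-u$ and $u(x,t)\mapsto u(-x,t)$. A statement holds \emph{at early times} if it holds for all sufficiently negative $t$.

\subsection{Backward persistence of oscillation}

No hypothesis on $u$ is made in this subsection.

\begin{lemma}\label{lem-Decay}
Let $J$ be a compact interval, and let $\Omega$ be a relatively open subset of $J\times[s,t_0]$ that does not meet the lateral sides. Suppose that $\cos^2\theta\ge\alpha>0$, $\cL z=0$ and $z\le\pi$ in $\Omega$, and that $z\le0$ on the relative boundary of $\Omega$. Then $z\le2\pi e^{-\alpha(t-s)/|J|^2}$ in $\Omega$.
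\end{lemma}

\begin{proof}
Compare $z$ with the supersolution $2\pi e^{-\alpha(t-s)/|J|^2}\cos\frac{x-m}{|J|}$, where $m$ is the midpoint of $J$.
\end{proof}

For a non-constant affine function $\ell(x)$, let $J(\ell):=\{|\ell|\le\frac\pi2\}$. This is an interval of length $\pi/|\ell'|$. If $\ell$ is increasing, we say that $\theta$ \emph{overtakes} $\ell$ at time $t_0$ if there are $x_1<x_2$ in $J(\ell)$ with
\[
\theta(x_1,t_0)<\ell(x_1),\qquad\theta(x_2,t_0)>\ell(x_2).
\]
Writing $J(\ell)=[p,q]$, we always have $\theta>\ell$ at $x=p$ and $\theta<\ell$ at $x=q$.

\begin{lemma}\label{lem-Angle}
Suppose that $\theta$ overtakes $\ell$ at time $t_0$, and let $0<\delta<1$. Then at early times $s$ there are $y_1<y_2$ in $J(\ell)$ with
\[
\theta(y_1,s)<-\frac\pi2+\delta,\qquad\theta(y_2,s)>\frac\pi2-\delta .
\]
\end{lemma}

\begin{proof}
In the rectangle $[p,q]\times[s,t_0]$, let $\Omega_1$ be the component of $\{\theta<\ell\}$ containing $(x_1,t_0)$, and let $\Omega_2$ be the component of $\{\theta>\ell\}$ containing $(x_2,t_0)$. Then $\Omega_1$ misses the left side and $\Omega_2$ misses the right side. By the maximum principle, $\Omega_1$ meets the bottom or the right side, and $\Omega_2$ meets the bottom or the left side.

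Two disjoint paths in a rectangle cannot have interlaced endpoints on its boundary. It follows that neither set meets a lateral side, that both meet the bottom, and that on the bottom $\Omega_1$ lies to the left of $\Omega_2$. By symmetry, it remains to show that for early $s$ the bottom of $\Omega_1$ contains a point with $\theta<-\frac\pi2+\delta$.

Suppose that it does not. The affine function $\ell_0:=-\frac\pi2+\frac\delta\pi(\ell+\frac\pi2)$ satisfies $\ell_0\le\min\{\ell,-\frac\pi2+\delta\}$ on $[p,q]$. Hence $\theta\ge\ell_0$ in $\Omega_1$, by the maximum principle. Let $2\epsilon:=\ell(x_1)-\theta(x_1,t_0)$ and $\Omega:=\Omega_1\cap\{\ell-\theta>\epsilon\}$. In $\Omega$ we have $\ell>-\frac\pi2+\epsilon$, and therefore
\[
-\frac\pi2+\frac{\delta\epsilon}\pi\le\theta\le\frac\pi2-\epsilon .
\]
Apply Lemma \ref{lem-Decay} to $z=\ell-\theta-\epsilon$ with $\alpha=\sin^2(\delta\epsilon/\pi)$. At $(x_1,t_0)$ it gives $\epsilon\le2\pi e^{-\alpha(t_0-s)/(q-p)^2}$, which is false for early $s$.
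\end{proof}

\begin{lemma}\label{lem-Growth}
Suppose that $\theta$ overtakes $\ell$ at time $t_0$, and let $L:=\ell'$. Then there is $C$ such that $\min_{J(\ell)}u(\cdot,s)\le Ls+C$ for all $s<t_0$.
\end{lemma}

\begin{proof}
On $(p,q)$ consider the Grim Reaper $\gamma:=Lt-L^{-1}\log\cos\ell(x)$, and put $z:=u-\gamma$. Then $z_x$ has the sign of $\theta-\ell$, and $z_t\ge0$ at every local minimum of $z(\cdot,t)$. For $p<y_1\le x\le y_2<q$, let
\[
\Phi(y_1,x,y_2,t):=\min\big\{(\ell-\theta)(y_1,t),\ k-z(x,t),\ (\theta-\ell)(y_2,t)\big\},
\]
where $k$ is so large that $M:=\Phi(x_1,x_1,x_2,t_0)>0$. Wherever $\Phi\ge M/2$, we have $|\ell|\le\frac\pi2-\frac M2$ on $[y_1,y_2]$. Put $\epsilon:=M/(2(t_0-s))$. Then $\Phi+\epsilon(t_0-t)$ attains its maximum over $s\le t\le t_0$, and $\Phi\ge M/2$ at the maximum point.

Suppose that $t>s$ at this point. Let $I_1\ni y_1$ and $I_2\ni y_2$ be the components of $\{\theta(\cdot,t)<\ell\}$ and $\{\theta(\cdot,t)>\ell\}$. They are open intervals with closures in $(p,q)$, and $z(\cdot,t)$ decreases on $I_1$ and increases on $I_2$. Move $y_1$ to a maximum point of $\ell-\theta$ in $I_1$, and $y_2$ to a maximum point of $\theta-\ell$ in $I_2$. Move $x$ to a minimum point of $z$ in the convex hull of $I_1\cup I_2$; this point lies between $I_1$ and $I_2$. These moves do not decrease $\Phi$.

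Each of the three entries of $\Phi$ is now at a spatial local maximum, so its time derivative is non-positive. Decreasing $t$ slightly therefore increases $\Phi+\epsilon(t_0-t)$, a contradiction. Hence $t=s$, and
\[
u(x,s)<k+\gamma(x,s)\le Ls+k-L^{-1}\log\sin\frac M2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor-Persist}
If $|u_t(x_0,t_0)|>L>0$, then $x_0$ lies in a compact interval $J$ of length $\pi/L$ such that, as $t\to-\infty$,
\[
\max_J\theta\to\frac\pi2,\quad\min_J\theta\to-\frac\pi2,\quad
\liminf\max_J|\kappa|\ge\frac{2L}\pi,\quad\liminf\frac{\max_J|u|}{|t|}\ge L .
\]
\end{corollary}

\begin{proof}
We may assume $\theta_x(x_0,t_0)=u_t(x_0,t_0)>L$. Then $\theta$ overtakes $\ell(x):=\theta(x_0,t_0)+L(x-x_0)$ at time $t_0$. Take $J=J(\ell)$, and apply Lemmas \ref{lem-Angle} and \ref{lem-Growth} together with $\kappa=(\sin\theta)_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Liouville}]
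If $u_t\equiv0$, then $u$ is a static line. Otherwise Corollary \ref{cor-Persist} applies.
\end{proof}

\subsection{The backward limit of the angle}\label{sec-Limit}

In this subsection and the next, $u$ is not a static line and satisfies condition (c) of Theorem \ref{thm-Class}. Since $\theta_x=u_t$, the functions $\theta(\cdot,t)$ are locally equi-Lipschitz. Let $\cA$ be the set of their locally uniform limits along sequences $t_k\to-\infty$.

An \emph{ascent} of $\varphi\in\cA$ is an interval $[a,b]$ with $\varphi(a)=-\frac\pi2$, $\varphi(b)=\frac\pi2$ and $|\varphi|<\frac\pi2$ on $(a,b)$. A \emph{descent} is an ascent of $-\varphi$.

\begin{lemma}\label{lem-Chord}
Let $\varphi_0$ be an element of $\cA$ or a time slice $\theta(\cdot,t)$. Suppose that an increasing (decreasing) affine function $\ell$ agrees with $\varphi_0$ at two points. Then $J(\ell)$ contains an ascent (a descent) of every $\varphi\in\cA$.
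\end{lemma}

\begin{proof}
Let $\ell$ be increasing, and let $x_1<x_2$ be the two points. Let $\tilde\ell$ agree with $\ell$ at $\frac12(x_1+x_2)$ and have a slightly smaller slope. Then
\[
\varphi_0(x_1)<\tilde\ell(x_1)<\tilde\ell(x_2)<\varphi_0(x_2),
\]
so $\theta$ overtakes $\tilde\ell$ at some time. By Lemma \ref{lem-Angle}, there are $y_1<y_2$ in $J(\tilde\ell)$ with $\varphi(y_1)=-\frac\pi2$ and $\varphi(y_2)=\frac\pi2$. Letting $\tilde\ell\to\ell$, we find such points in $J(\ell)$. The interval between them contains an ascent.
\end{proof}

\begin{lemma}\label{lem-Gaps}
All elements of $\cA$ have the same ascents and descents, and are affine on them.
\end{lemma}

\begin{proof}
Let $[a,b]$ be an ascent of $\varphi\in\cA$. Suppose that at some $x\in(a,b)$, $\varphi$ lies above its chord over $[a,b]$. The line $\ell$ through $(a,-\frac\pi2)$ and $(x,\varphi(x))$ then has $J(\ell)\subset[a,b)$. This interval contains no ascent of $\varphi$, contrary to Lemma \ref{lem-Chord}. By symmetry $\varphi$ is never below the chord, so it is affine on $[a,b]$.

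Let $\tilde\varphi\in\cA$. By Lemma \ref{lem-Chord}, $[a,b]$ contains an ascent of $\tilde\varphi$, which in turn contains an ascent of $\varphi$. The last one must be $[a,b]$, so $[a,b]$ is an ascent of $\tilde\varphi$.
\end{proof}

We call these ascents and descents \emph{gaps}. They have disjoint interiors, and they are locally finite by the Lipschitz bound. At least one gap exists, by Lemma \ref{lem-Chord} applied to a non-constant time slice.

\begin{lemma}\label{lem-Adjacent}
Let $[a,b]$ be an ascent. Then $b$ is the left endpoint of a descent, and $U(b,t)-\frac\pi2t$ has a finite limit as $t\to-\infty$.
\end{lemma}

\begin{proof}
Let $b'\ge b$ be the left endpoint of the next gap, with $b'=\infty$ if there is none. In the latter case, intervals ending at $\infty$ are read as half-lines. No descent lies in $[b,b']$, so every $\varphi\in\cA$ satisfies $\varphi>-\frac\pi2$ there. In particular, if $b'<\infty$, the next gap is a descent $[b',d]$. Put $\psi:=\frac\pi2-\theta$.

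\textbf{Step 1.} We show that $\psi\to0$ locally uniformly on $[b,b']$ as $t\to-\infty$.

Suppose first that $b'=\infty$. If $\varphi(x)<\frac\pi2$ for some $\varphi\in\cA$ and $x>b$, then Lemma \ref{lem-Chord}, applied to the chord over $[b,x]$, produces a descent in $[b,\infty)$. This is impossible.

Now let $b<b'<\infty$ and $0<\epsilon<1$. There is $t_*$ such that $\psi<\epsilon$ on $\{b,b'\}\times(-\infty,t_*]$. There are also $\delta\in(0,1)$ and times $s_k\to-\infty$ with $\theta(\cdot,s_k)\ge-\frac\pi2+\delta$ on $[b,b']$. By the maximum principle, this lower bound holds in $[b,b']\times(-\infty,t_*]$. Thus $\cos^2\theta$ is bounded below on the part of this region where $\psi>\epsilon$. Lemma \ref{lem-Decay}, with $z=\psi-\epsilon$ and $s\to-\infty$, shows that this part is empty.

\textbf{Step 2.} We prove an exponential bound for $\psi$.

By Lemma \ref{lem-Gaps} and Step 1, $\theta$ converges on $[a,b']$, and also on $[b',d]$ if $b'<\infty$. Since $U_t=\theta$, the quotient $U/t$ has the same locally uniform limit. On compact subsets of $(a,b)$ the derivative $U_{xx}=\tan\theta$ stays bounded, so the mean value theorem gives
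\begin{equation}\label{eq-Speed}
\frac ut\to\frac\pi{b-a}\ \text{ locally uniformly in }(a,b),\qquad
\frac ut\to-\frac\pi{d-b'}\ \text{ locally uniformly in }(b',d).
\end{equation}
If $b'=\infty$, all statements about $(b',d)$ are omitted. Choose $\mu>0$ smaller than the absolute values of these limits, and let $E:=e^{\mu^2t}\cosh\mu u$. Then
\[
\cL E=\mu^2E\cos^2\theta\ge0 .
\]
By \eqref{eq-Speed}, $E\to\infty$ locally uniformly in the two open gaps as $t\to-\infty$. Let $m$ and $m'$ be their midpoints, with $m'=\infty$ if $b'=\infty$. Choose $t_*$ so that $E\ge\pi$ for $t\le t_*$ at $m$, and at $m'$ if it is finite.

For $\epsilon>0$, compare $\psi$ with $E+\epsilon(1+x-m)$ on $[m,\min\{m',m+\pi/\epsilon\}]\times[s,t_*]$. The inequality $\psi\le E+\epsilon(1+x-m)$ holds on the lateral sides, since $\psi<\pi$. It also holds at early times $s$. Indeed, the points where $\psi(\cdot,s)>\epsilon$ then lie in a fixed compact subset of the open gaps, where $E(\cdot,s)\ge\pi$. Letting $s\to-\infty$ and then $\epsilon\to0$, we obtain
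\begin{equation}\label{eq-Psi}
\psi\le e^{\mu^2t}\cosh\mu u\quad\text{in }[m,m']\times(-\infty,t_*].
\end{equation}

\textbf{Step 3.} We show that $b'=b$.

Let $B_t:=\{x\in[m,m']:|u(x,t)|\le\mu|t|/2\}$. At early times, \eqref{eq-Psi} gives
\begin{equation}\label{eq-Steep}
u_x=\cot\psi\ge\frac12e^{\mu^2|t|/2}\quad\text{on }B_t .
\end{equation}
So over $[m,m']$ the graph can cross the band $\{|y|\le\mu|t|/2\}$ only upwards. Hence $B_t$ is an interval of length at most $2\mu|t|e^{-\mu^2|t|/2}$, which tends to $0$.

If $b<b'$, choose two disjoint non-degenerate compact intervals in $[b,b']$. On both, $U=\frac\pi2t+o(|t|)$. By the mean value theorem, each of them meets $B_t$ at early times. This is a contradiction.

\textbf{Step 4.} We prove the convergence of $U(b,t)-\frac\pi2t$.

By \eqref{eq-Speed} and \eqref{eq-Steep}, at early times $u(\cdot,t)$ has exactly one zero $\xi(t)$ in $[m,m']$. This zero depends smoothly on $t$ and tends to $b$. By (c) and \eqref{eq-Steep}, $|\xi'|=|u_t|/u_x\le Ce^{\mu^2t/2}$, and so $|\xi(t)-b|\le Ce^{\mu^2t/2}$. Condition (c) also gives $|u|\le C(1+|t|)$ on $[m,m']$. Therefore $U(b,t)-U(\xi(t),t)\to0$. Finally, by \eqref{eq-Psi},
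\[
\frac d{dt}\Big(U(\xi(t),t)-\frac\pi2t\Big)=-\psi(\xi(t),t)=O(e^{\mu^2t}),
\]
which is integrable at $-\infty$.
\end{proof}

\subsection{Convergence of the potential}

\begin{proposition}\label{prop-Trombone}
The solution $u$ is an infinite trombone, and $\theta\to\vartheta$ locally uniformly as $t\to-\infty$.
\end{proposition}

\begin{proof}
By symmetry, Lemma \ref{lem-Adjacent} applies at both endpoints of every gap. Since the gaps are locally finite, they form a sequence of intervals $[a_i,a_{i+1}]$, $i\in\Z$, that covers $\R$. We index them so that the descents have even $i$. Then $\theta\to\vartheta$ locally uniformly, and the limits
\[
c_j:=\lim_{t\to-\infty}\Big(U(a_j,t)-(-1)^j\frac\pi2t\Big)
\]
exist. Add a constant to $U$ so that $c_0=0$, and define $\tau_i$ by $c_{i+1}-c_i=-(-1)^i\pi\tau_i$. By \eqref{eq-G} and \eqref{eq-Gprop}, $Z:=U-G$ tends to $0$ at every $a_j$.

It remains to show that $Z\to0$ uniformly on each gap. We may assume that the gap is an ascent $[a,b]$, with midpoint $m$ and $\lambda:=\pi/(b-a)$. We claim that at early times
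\begin{equation}\label{eq-Harnack}
\theta(x,t)\le\frac\pi2-\frac\lambda2(b-x)\quad\text{for }m\le x<b .
\end{equation}
At $x=m$ the right side equals $\frac\pi4$, while $\theta(m,t)\to0$. Suppose that \eqref{eq-Harnack} fails at some $x\in(m,b)$, and let $\ell$ be the chord of $\theta(\cdot,t)$ over $[m,x]$. Then $\ell(b)>\frac\pi2$, so $J(\ell)$ ends before $b$. Moreover, $\ell'>(\frac\pi2-\theta(m,t))/(b-m)$. Hence the left endpoint of $J(\ell)$ is at least
\[
m-(b-m)\frac{\frac\pi2+\theta(m,t)}{\frac\pi2-\theta(m,t)}=a+o(1).
\]
The gap preceding $[a,b]$ is a descent, so at early times $J(\ell)$ contains no ascent. This contradicts Lemma \ref{lem-Chord} and proves \eqref{eq-Harnack}.

By \eqref{eq-Harnack}, its mirror image on $(a,m]$, and the convergence $\theta\to\vartheta$, at early times we have
\[
|Z_{xx}|=|\tan\theta-\tan\vartheta|\le\frac C{(x-a)(b-x)}\quad\text{in }(a,b).
\]
Also $Z_{xx}\to0$ pointwise in $(a,b)$. The Green's function of the interval gives
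\[
\max_{[a,b]}|Z(\cdot,t)|\le|Z(a,t)|+|Z(b,t)|+\int_a^b\frac{(y-a)(b-y)}{b-a}\,|Z_{xx}(y,t)|\,dy ,
\]
and the right side tends to $0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Class}]
Condition (c) implies (b), and it implies (a) because $|\kappa|\le|u_t|$. Conversely, suppose that $|u_t|>L\ge\pi$ at some point of $I\times(-\infty,0]$. By Corollary \ref{cor-Persist}, the lower limits in (a) and (b), taken for the closed $1$-neighborhood of $I$, are at least $2L/\pi$ and $L$. Hence each of (a) and (b) implies (c). Proposition \ref{prop-Trombone} shows that (c) implies (d).

Lines satisfy (b). Let $u$ be an infinite trombone and $I$ a compact interval. We have $U(x,2t)=2t\vartheta(x)+O(1)$ locally uniformly, and $\vartheta$ is locally Lipschitz. So there is $r>0$ such that, at early times $t$, the oscillation of $U(\cdot,2t)$ on $[x_0-r,x_0+r]$ is at most $|t|$ for every $x_0\in I$. Lemma \ref{lem-Height} gives $|u(x_0,t)|\le2r+9|t|/r$. Thus (d) implies (b).

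The smooth convergence to $g$ was proved in Proposition \ref{prop-Limit}. It shows that $|\kappa|\to\lambda_i$ at the midpoint of $[a_i,a_{i+1}]$, so $\sup|\kappa|\ge\sup_i\lambda_i$. If $|u_t|>L$ at some point, then $\vartheta$ takes both values $\pm\frac\pi2$ on the interval $J$ of Corollary \ref{cor-Persist}. Hence $J$ contains a gap, and $L\le\lambda_i$ for some $i$. Therefore $\sup|\kappa|\le\sup|u_t|\le\sup_i\lambda_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-Periodic}]
A non-constant periodic ancient graph with bounded curvature is an infinite trombone, by Theorem \ref{thm-Class}. Its chain is unique, so $g$ is periodic. Conversely, if $g$ has period $P$, then $w_i$ and $\tau_i$ are bounded and \eqref{eq-Growth} holds. There is then exactly one trombone $u$ with this chain. Since $u(x+P,t)$ has the same chain, $u$ is periodic, and its curvature is bounded by $\max_i\lambda_i$.

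The sine wave satisfies (b), and $u-(\log(2\sin x)-t)\to0$ on $(0,\pi)$ as $t\to-\infty$. Together with $u(x+\pi,t)=-u(x,t)$, this shows that its chain is $a_i=i\pi$, $\tau_i=0$.
\end{proof}

We finish by constructing the example that shows that Theorem \ref{thm-Class} needs a hypothesis.

\begin{proof}[Proof of Remark \ref{rem-Wild}]
Let $F$ be continuous and $1$-periodic, let $s<0$, and let $N\in\mathbb N$. Define a chain by
\[
a_i:=\frac i{2N},\qquad-(-1)^i\pi(s+\tau_i)=F(a_{i+1})-F(a_i).
\]
Then $G$ is $1$-periodic, and so is the normalized potential of the corresponding trombone, by uniqueness. Add the constant $F(0)-G(0,s)$ to this potential and call the result $V^N$. As $N\to\infty$, we have $\max_i|s+\tau_i|\to0$ and $\lambda_i=2\pi N\to\infty$. By \eqref{eq-Gprop} and \eqref{eq-Rate}, $V^N(\cdot,s)\to F$ uniformly.

Let $U^1$ be one of these potentials, and put $t_0:=0$. Suppose that $U^k$ is one of them, with $N=N_k$. By Proposition \ref{prop-Limit}, there is $t_k\le t_{k-1}-1$ such that
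\[
|U^k_{xx}|\le1,\qquad|U^k_{xxx}|\ge N_k
\]
at time $t_k$ at the midpoints of all gaps of its chain. Apply the construction above with $s=t_k-1$ and $F=U^k(\cdot,s)$. By Lemmas \ref{lem-Comparison} and \ref{lem-Compact} and periodicity, $V^N\to U^k$ in every $C^m(\R\times[t_k,0])$. Take $U^{k+1}:=V^N$ with $N=N_{k+1}>N_k$ so large that
\[
\|U^{k+1}-U^k\|_{C^{k+3}(\R\times[t_k,0])}\le2^{-k}.
\]
Then $U^k$ converges in $C^\infty_{\rm loc}$ to a $1$-periodic potential $U$ on $\R\times(-\infty,0]$. At time $t_k$, the ancient graph $u=U_x$ satisfies $|u_x|\le2$ and $|u_{xx}|\ge N_k-1$ on a set of points spaced $1/(2N_k)$ apart. Since $N_k\to\infty$, its curvature is unbounded over every non-degenerate interval.
\end{proof}

\end{document}
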